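# Exact Gauge-Invariant Cosmological Perturbation Theory on the Lattice of Loop Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite-range, SU(2) gauge-invariant Hamiltonian for reduced phase space Loop Quantum Gravity (LQG) on a cubic lattice whose cosmological perturbation theory is exact at finite lattice spacing $\mu$. The background obeys the classical Friedmann equations. For every wave vector in the Brillouin zone, the linearized semiclassical equations are those of the continuum theory with $k_I$ replaced by $(2/\mu)\sin(\mu k_I/2)$. This holds for Brown–Kuchař and Gaussian dust, with or without an inflaton. Scalar, vector and tensor modes decouple, power spectra receive no ultra-long wavelength correction, and there are exactly two graviton polarizations, with no doubler and no lattice instability. The construction uses an explicit local canonical transformation from holonomies and fluxes to ADM variables. Our Hamiltonian retains a threefold lattice rotation symmetry. We prove a doubling theorem showing that no Hamiltonian on this phase space with the full cubic symmetry can have the same spectrum.

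## 1 Introduction

A central task of Loop Quantum Gravity (LQG) [1] is to obtain cosmology without first reducing the theory by symmetry. Han, Li and Liu [2] did this for linear perturbations. They used gravity deparametrized by dust, the Giesel–Thiemann Hamiltonian [3] on a cubic lattice, and the coherent state path integral of [4, 5]. They linearized the semiclassical equations of motion (EOMs) by computer algebra for wave vectors along one lattice axis, and recovered the continuum theory of [6] as the spacing $\mu$ tends to zero.

At finite $\mu$ their equations differ from the continuum ones in three ways. Scalar, vector and tensor modes mix. Power spectra are corrected at ultra-long wavelengths. Finally, the graviton obeys

$$\omega^2=\mu^{-2}\sin^2(k\mu)\left[(1+\beta^2)\cos(k\mu)-\beta^2\right],\tag{1.1}$$

a relation also found by Dapor and Liegener [7], where $\beta$ is the Barbero–Immirzi parameter. This has spurious zeros, and it is negative on an interval, where modes grow at rates of order $1/\mu$. Han and Liu later improved the background dynamics [8, 9] and added an inflaton, recovering the Mukhanov–Sasaki equation at late times [9].

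In this work we remove all three effects, for all wave vectors and at finite $\mu$. The lattice and the phase space are those of [2], and only the regularization of the Hamiltonian is changed.

Our main tool is a lattice version of the canonical transformation $A=\Gamma(E)+\beta K$. We give its generating function in closed form. The transformation is local and exactly canonical (Theorem 1), and its continuum limit is correct at the nonlinear level (Theorem 2). In the resulting variables we define a Hamiltonian whose linearized EOMs at wave vector $k$ are the continuum EOMs at

$$\hat k_I=\frac2\mu\sin\frac{\mu k_I}{2}\tag{1.2}$$

(Theorem 3).

The construction singles out a body diagonal of the lattice. Some loss of symmetry is necessary. For every Hamiltonian with the rotation symmetry of the cube, including that of [2, 3], the modes at the corner of the Brillouin zone come in triplets (Theorem 4). Two graviton polarizations cannot be separated from the other modes there.

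Several ingredients are known:

- Spins and twist angles are canonical coordinates by the work of Freidel and Speziale [10] and Kapovich and Millson [11]; see also [12, 13].
- The relation of twist angles to extrinsic curvature was studied in [14, 15], and a spin connection for twisted geometries was given in [16].
- The Regge action of a tetrahedron appears as a semiclassical phase in Ponzano and Regge [17].
- Difference schemes that preserve the constraints of linearized gravity on flat space, including staggered ones, are known in metric variables [18, 19].
- Theorem 4 uses the symmetry method of band theory [20], and is similar in spirit to fermion doubling [21].

Lattice gravitons have also been studied on other phase spaces, in self-dual variables [22] and in Regge calculus [23]. To our knowledge, the generating function (3.6), the exact perturbation theory on the real SU(2) phase space, and the doubling theorem are new.

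As in [2], we work at leading order in $\hbar$. The results hold while the background holonomy angle per edge is below $\pi$. We do not describe a bounce.

Section 2 fixes the framework. Section 3 constructs the canonical transformation, and Section 4 the Hamiltonian. Section 5 derives the background and the linearized EOMs. Sections 6 and 7 treat the individual modes and the doubling theorem. Appendix A proves the continuum limit.

## 2 Reduced Phase Space Formulation of LQG

### 2.1 Classical Framework

The dust space is a 3-torus with coordinates $\sigma^I$, and $\tau$ is the dust time. We write $\mathfrak{su}(2)$ elements as vectors in $\mathbb R^3$. Put $\kappa=16\pi G$ and $\lambda=\kappa\beta/2$. The connection $A_I=\Gamma_I+\beta K_I$ and the densitized triad $E^I$ have symplectic potential $\lambda^{-1}\int E^I\cdot\delta A_I$. We take $\det E>0$. On the Gauss constraint surface $D_IE^I=0$, the ADM variables are defined by

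$$E^I\cdot E^J=(\det q)\,q^{IJ},\qquad \Pi^{IJ}\delta q_{IJ}=-\frac2\kappa K_I\cdot\delta E^I.\tag{2.1}$$

We allow a scalar field $(\phi,\Pi_\phi)$ with any smooth potential $U$. Let $\mathcal R$ be the scalar curvature of $q$, and define

$$\mathcal C=\frac{\kappa}{\sqrt q}\Big(\Pi^{IJ}\Pi_{IJ}-\tfrac12(\Pi^I{}_I)^2\Big)-\frac{\sqrt q}{\kappa}(\mathcal R-2\Lambda)+\frac{\Pi_\phi^2}{2\sqrt q}+\sqrt q\Big(\tfrac12q^{IJ}\partial_I\phi\,\partial_J\phi+U\Big),$$

$$\mathcal C_I=-2\partial_J(q_{IM}\Pi^{MJ})+\Pi^{JM}\partial_Iq_{JM}+\Pi_\phi\partial_I\phi .$$

The physical Hamiltonian [3, 24], with $\tau$ running to the future, is $\mathbf H_0=\int\mathfrak h$, where

$$\mathfrak h=\begin{cases}\mathcal C&\text{Gaussian dust},\\[2pt]-\sqrt{\mathcal C^2-q^{IJ}\mathcal C_I\mathcal C_J}&\text{Brown–Kuchař (BK) dust, with }\mathcal C<0.\end{cases}\tag{2.2}$$

The Hamiltonian and diffeomorphism constraints have been solved. Every SU(2)-invariant function is therefore a Dirac observable.

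### 2.2 Lattice Phase Space

Let $\gamma$ be a periodic cubic lattice of spacing $\mu$. The edge from $v$ to $v+\mu\hat I$ carries an SU(2) holonomy, with adjoint rotation $R_I(v)$, and a flux $X_I(v)\in\mathbb R^3$ based at $v$. In the notation of [2], $X=\beta a^2p/2$. The flux arriving at $v$ is

$$Y_I(v)=R_I(v-\mu\hat I)^{-1}X_I(v-\mu\hat I).$$

Define one-forms $\omega_I$ by $dR_IR_I^{-1}=\omega_I\times$. The symplectic potential and the closure condition are

$$\Theta_\gamma=\frac1\lambda\sum_{v,I}X_I(v)\cdot\omega_I(v),\qquad \sum_I\big(X_I(v)-Y_I(v)\big)=0.\tag{2.3}$$

Let $\mathcal P_\gamma$ be the closure surface modulo gauge transformations. Where the fluxes at each vertex are not collinear, the gauge action is infinitesimally free. There $\mathcal P_\gamma$ has $18-3-3=12$ dimensions per vertex. The scalar field lives on vertices, with symplectic potential $\mu^3\sum_v\Pi_\phi\,d\phi$.

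## 3 Lattice ADM Variables

### 3.1 Spins and Twist Angles

In this section and in Appendix A, $(I,J,L)$ denotes a cyclic permutation of $(1,2,3)$, and $\sum_{\rm cyc}$ runs over the three such permutations. At each vertex define

$$D_L=X_I-Y_J,\qquad n_L=\frac{X_I\times Y_J}{|X_I\times Y_J|},$$

and let $m$ be the unit vector along $\sum_{\rm cyc}D_I\times D_J$. Closure says that $D_1+D_2+D_3=0$. So the $D_L$ form a triangle with normal $m$.

For unit vectors $a,b$ and $Z\neq0$, put $\angle_Z(a,b)=\arg\big(a\cdot b+i\,Z\cdot(a\times b)/|Z|\big)$. When $a,b\perp Z$, this is the angle from $a$ to $b$ about $Z$. We attach six lengths and six angles to each vertex:

$$j_I=|X_I|,\qquad \xi_I=\angle_{X_I}\big(n_L(v),\,-R_I(v)\,n_J(v+\mu\hat I)\big),$$
$$j_{L+3}=|D_L|,\qquad \xi_{L+3}=\angle_{D_L}(m,n_L).\tag{3.1}$$

All of them are gauge invariant. The $j_a$, $a=1,\dots,6$, are the classical counterparts of the labels of a spin network basis: three edge spins and three intertwiner spins per vertex.

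**Lemma 1.** *Put $b_I(v)=Y_I\cdot(n_J\times dn_J)$, evaluated at $v$. On the surface where closure holds at $v$,*

$$\sum_aj_a(v)\,d\xi_a(v)=\sum_I\Big[X_I(v)\cdot\omega_I(v)+b_I(v+\mu\hat I)-b_I(v)\Big].\tag{3.2}$$

*Proof.* For unit vectors $a,b\perp Z$,

$$|Z|\,d\angle_Z(a,b)=Z\cdot(b\times db)-Z\cdot(a\times da).\tag{3.3}$$

To see this, measure both angles from a local unit vector $f\perp Z$. The angle of $a$ has differential $Z\cdot(a\times da-f\times df)/|Z|$, and the $f$ terms cancel in the difference.

The normal $n_J(v+\mu\hat I)$ is orthogonal to $Y_I(v+\mu\hat I)=R_I(v)^{-1}X_I(v)$, so (3.3) applies to $\xi_I$. For $b=-Rn$ we have $b\times db=R(n\times dn)+\omega-b\,(b\cdot\omega)$. Hence

$$j_I\,d\xi_I=X_I\cdot\omega_I+b_I(v+\mu\hat I)-X_I\cdot(n_L\times dn_L),$$
$$j_{L+3}\,d\xi_{L+3}=D_L\cdot(n_L\times dn_L)-D_L\cdot(m\times dm).$$

Add the six equations. The $m$ terms cancel by closure, and $(D_L-X_I)\cdot(n_L\times dn_L)=-b_J(v)$. ∎

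Summing over vertices gives $\lambda\Theta_\gamma=\sum_{v,a}j_a\,d\xi_a$, in agreement with [10, 11].

### 3.2 Canonical Transformation

Define the lattice metric $q_{IJ}(v)$ by

$$G^{II}=j_I^2,\qquad G^{IJ}=\tfrac12\big(j_I^2+j_J^2-j_{L+3}^2\big),\qquad q=\mu^{-2}\sqrt{\det G}\;G^{-1}.\tag{3.4}$$

The matrix $G$ is positive definite exactly when the $j_a(v)$ are the edge lengths of a nondegenerate Euclidean tetrahedron, with $j_1,j_2,j_3$ meeting at one corner. On this set $j\mapsto q$ is a diffeomorphism onto the positive matrices. Let $\vartheta_a(j)$ be the interior dihedral angles of the tetrahedron. They obey the Schläfli identity $\sum_aj_a\,d\vartheta_a=0$.

Call a configuration *constant and flat* if $R_I=1$ and $X_I=\mu^2E^I$, with $E$ constant and $\det E>0$. The tetrahedron then has corners $0,X_1,X_2,X_3$. The $n_L$ are the inward normals of the faces through $0$, and $m$ is the outward normal of the fourth face. Therefore

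$$\xi_a=\vartheta_a(j)\quad\text{on constant flat configurations.}\tag{3.5}$$

The signs are checked at $E^I=\hat e_I$ and extend to all $\det E>0$ by continuity.

Let $\mathcal U\subset\mathcal P_\gamma$ be the open set on which, at every vertex, the normals are defined, $G>0$, and $\xi_a-\vartheta_a\neq\pi$ modulo $2\pi$. On $\mathcal U$ we choose the branch $|\xi_a-\vartheta_a|<\pi$.

The angles $\xi_a$ contain both the spin connection and the extrinsic curvature. We remove the former using the generating function

$$\boxed{\,F=\sum_v\sum_aj_a(v)\,\vartheta_a(j(v))-\frac{\mu^2}{2}\sum_v\sum_{\rm cyc}q_{JL}(v)\,\ln\frac{q_{JJ}(v+\mu\hat I)}{q_{JJ}(v)}\,}\tag{3.6}$$

Denote its second term, including the sign, by $F_1$. Using the Schläfli identity, set

$$\chi_a(v)=\xi_a(v)-\frac{\partial F}{\partial j_a(v)}=\xi_a(v)-\vartheta_a(j(v))-\frac{\partial F_1}{\partial j_a(v)}.$$

The momentum $\Pi(v)$ is the symmetric matrix defined by

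$$\mu^3\,\Pi^{MM'}(v)\,dq_{MM'}(v)=-\frac1\lambda\sum_a\chi_a(v)\,dj_a(v).\tag{3.7}$$

**Theorem 1.** *The functions $q(v)$ and $\Pi(v)$ are gauge invariant, and depend only on edges within a fixed number of steps of $v$. They are local Darboux coordinates on $\mathcal U$, with*

$$\Theta_\gamma=\mu^3\sum_v\Pi^{MM'}(v)\,dq_{MM'}(v)+\text{an exact form}.$$

*Proof.* Gauge invariance and locality follow from the definitions. By Lemma 1,

$$\lambda\Theta_\gamma=\sum j\,d\xi=-\sum\chi\,dj+d\Big(\sum j\xi-F\Big),$$

which is the stated identity. Thus the map $(q,\Pi)$ pulls the canonical two-form back to the symplectic form of $\mathcal P_\gamma$. Both spaces have 12 dimensions per vertex, so the map is a local symplectomorphism. ∎

### 3.3 Continuum Limit

Theorem 1 would hold for any local $F$. The choice (3.6) is what makes $\Pi$ the ADM momentum. The formulas above also define smooth gauge-invariant functions in a neighbourhood of the closure surface, and we use this extension below.

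**Theorem 2.** *Let $(A,E)$ be smooth fields, possibly depending on $\mu$. Suppose they are bounded in every $C^r$ norm, that $\det E\geq c>0$, and that $D_ME^M=O(\mu)$ in every $C^r$ norm. Put*

$$X_I(v)=\mu^2E^I(v),\qquad R_I(v)=\exp\big(\mu A_I(v)\times\big).$$

*Then $q(v)$ and $\Pi(v)$ equal the continuum fields (2.1) at $v$, up to $O(\mu)$. The same holds for difference quotients of any fixed order.*

The smeared holonomies and fluxes of any fixed smooth solution of the Gauss constraint with $\det E>0$ have this form. The proof is in Appendix A.

## 4 Semiclassical Equations of Motion

### 4.1 The Hamiltonian

Give each field component a *parity* $s\in\{0,1\}^3$, where $s_I$ counts its indices equal to $I$, modulo 2. For example, $q_{11}$ and $\phi$ have parity $(0,0,0)$, and $q_{12}$ has parity $(1,1,0)$. For $f$ of parity $s$, define

$$\nabla_If(v)=\frac1\mu\begin{cases}f(v+\mu\hat I)-f(v),&s_I=0,\\ f(v)-f(v-\mu\hat I),&s_I=1.\end{cases}\tag{4.1}$$

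We assign to $\nabla_If$ the parity $s+\hat I$ modulo 2. These operators commute. If $g$ has the parity of $\nabla_If$, then

$$\sum_vg\,\nabla_If=-\sum_vf\,\nabla_Ig.\tag{4.2}$$

Expand all derivatives in (2.2) by the Leibniz rule. Then $\mathfrak h$ is a function of the variables

$$z=(q,\ \partial q,\ \partial\partial q,\ \Pi,\ \partial\Pi,\ \phi,\ \partial\phi,\ \Pi_\phi).$$

Our Hamiltonian is

$$\mathbf H=\mu^3\sum_v\mathfrak h\big(q,\nabla q,\nabla\nabla q,\Pi,\nabla\Pi,\phi,\nabla\phi,\Pi_\phi\big)(v),\tag{4.3}$$

with $q$ and $\Pi$ the functions (3.4) and (3.7) of holonomies and fluxes. It is gauge invariant and has finite range. It is also invariant under lattice translations and cyclic permutations of the axes.

By Theorem 1 and (4.2), Hamilton's equations have the following form. Write $\mathfrak h_z=\partial\mathfrak h/\partial z$, and give $\mathfrak h_z$ the parity of $z$. Then

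$$\dot q=\mathfrak h_\Pi-\nabla_I\mathfrak h_{\partial_I\Pi},\qquad \dot\Pi=-\mathfrak h_q+\nabla_I\mathfrak h_{\partial_Iq}-\nabla_I\nabla_J\mathfrak h_{\partial_I\partial_Jq},\tag{4.4}$$

and similarly for the scalar field.

Consider the data of Theorem 2, with the square root in (2.2) bounded away from zero in the BK case. On such data $\mathbf H=\mathbf H_0+O(\mu)$, and the right-hand sides of (4.4) equal their continuum counterparts up to $O(\mu)$. So (4.3) regularizes the full nonlinear theory, with no reference to a background.

### 4.2 Quantization

Fix a compact part of the domain of $\mathbf H$ that contains the trajectories of interest. Multiply each term of (4.3) by a smooth gauge-invariant cutoff that equals 1 near this part and has compact support in the variables on which that term depends. This gives a bounded smooth function $\mathbf H(g)$ on the whole kinematical phase space.

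Let $\tilde\psi^t_g$ be the normalized coherent states of [2], with semiclassicality parameter $t$, tensored with oscillator coherent states for the scalar field. Let $dg$ be the measure for which they resolve the identity [25, 26]. Define

$$\hat{\mathbf H}=\int dg\;\mathbf H(g)\,|\tilde\psi^t_g\rangle\langle\tilde\psi^t_g| .$$

This operator is bounded and self-adjoint, and is a sum of local terms. It commutes with gauge transformations, so it acts on the LQG Hilbert space of $\gamma$. The probability measure $|\langle\tilde\psi^t_g|\tilde\psi^t_{g'}\rangle|^2dg'$ concentrates at $g$ as $t\to0$ [26]. Hence $\langle\tilde\psi^t_g|\hat{\mathbf H}|\tilde\psi^t_g\rangle\to\mathbf H(g)$.

The stationary phase analysis of [4, 5] identifies the semiclassical EOMs with the Hamiltonian flow of this limiting expectation value, subject to closure. We adopt that step, as [2] does. The theorems below are statements about this flow, which is (4.4).

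## 5 Cosmological Background and Perturbations

### 5.1 Cosmological Background

Consider the Bianchi I data

$$X_I=\mu^2P_I\,\hat e_I,\qquad R_I=\text{rotation about }\hat e_I\text{ by }\theta_I=\mu\beta\mathsf K_I,\tag{5.1}$$

with $P_I>0$ and $|\theta_I|<\pi$. The ansatz of [2] is the isotropic case $P_I=P_0$, $\mathsf K_I=K_0$.

Here $Y_I=X_I$, so (3.1) gives $\xi_I=\vartheta_I+\theta_I$ and $\xi_{L+3}=\vartheta_{L+3}$. The gradient of $F_1$ vanishes when $q$ is constant. Thus $\chi_I=\theta_I$ and $\chi_{L+3}=0$, and

$$\Pi^{IJ}dq_{IJ}=-\frac2\kappa\sum_I\mathsf K_I\,dP_I .$$

These are the continuum values (2.1), with no correction in $\mu$. All difference terms in (4.4) vanish on homogeneous data. Therefore every diagonal homogeneous solution of the continuum theory solves the lattice EOMs for as long as $|\theta_I|<\pi$.

In the isotropic case without a scalar field,

$$\dot P_0=2K_0\sqrt{P_0},\qquad 2\sqrt{P_0}\,\dot K_0=-K_0^2+\Lambda P_0 .$$

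The condition $|\theta|<\pi$ then says that the physical edge length times the Hubble rate is less than $\pi/\beta$.

### 5.2 Cosmological Perturbations

By Theorem 1, perturbations that satisfy the linearized closure condition, taken modulo gauge, correspond one-to-one to

$$V=(\delta q,\delta\Pi,\delta\phi,\delta\Pi_\phi).$$

This correspondence commutes with translations. For a component of parity $s$, we define its Fourier amplitude by

$$f(v)=f(k)\,e^{ik\cdot(v+\mu s/2)},\qquad k\in(-\pi/\mu,\pi/\mu]^3.\tag{5.2}$$

**Theorem 3.** *Take a diagonal homogeneous solution of the continuum theory (2.2), for either type of dust and any potential $U$, with $|\theta_I|<\pi$. Write its linearized continuum EOMs as $\dot V=\mathbf U(\tau,k)V$. Then, for every $\mu$ and $\beta$ satisfying this bound and every $k$ in the Brillouin zone, the linearized lattice EOMs are exactly*

$$\dot V(\tau,k)=\mathbf U(\tau,\hat k)\,V(\tau,k),\tag{5.3}$$

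*with $\hat k$ given by (1.2).*

*Proof.* Let $z^\alpha$ be the arguments of $\mathfrak h$, with parities $s_\alpha$. The reflection $\sigma^I\to-\sigma^I$ multiplies $z^\alpha$ by $(-1)^{(s_\alpha)_I}$. It leaves $\mathfrak h$ invariant, because $\mathfrak h$ is built from $\sqrt q$ and index contractions. It also fixes the background. Hence the background Hessian satisfies

$$\frac{\partial^2\mathfrak h}{\partial z^\alpha\partial z^{\alpha'}}=0\quad\text{unless }s_\alpha=s_{\alpha'}.\tag{5.4}$$

By Section 5.1, this Hessian is the same on the lattice and in the continuum, and it is constant in space.

Now linearize (4.4). By (5.4), $\delta\mathfrak h_{z^\alpha}$ is a linear combination of variables of parity $s_\alpha$ only. So every term in a given equation has the same parity, and carries the same phase in (5.2).

For $s_I=0$, the operator $\nabla_I$ multiplies a plane wave by

$$\frac{e^{i\mu k_I}-1}{\mu}=i\hat k_I\,e^{i\mu k_I/2}.$$

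For $s_I=1$ it multiplies it by $i\hat k_Ie^{-i\mu k_I/2}$. In both cases the extra phase is exactly the change of phase that (5.2) assigns to the change of parity. Thus $\nabla_I$ acts on amplitudes as $i\hat k_I$. The linearized equations are therefore the continuum ones with $\partial_I$ replaced by $i\hat k_I$. ∎

In the Brillouin zone,

$$\frac2\pi|k|\leq|\hat k|\leq|k|,\qquad 0\leq|k|^2-|\hat k|^2\leq\frac{\mu^2}{12}\sum_Ik_I^4.\tag{5.5}$$

In particular, $\hat k$ vanishes only at $k=0$. Every conservation law of the linearized continuum theory holds exactly on the lattice, and (5.3) does not depend on $\beta$.

From now on the background is isotropic. For $k\neq0$, decompose

$$\delta q_{IJ}=P_0\Big(2\psi\,\delta_{IJ}-2\hat k_I\hat k_J\,\mathcal E+2i\hat k_{(I}\mathcal F_{J)}+h^T_{IJ}\Big),$$

where $\mathcal F$ and $h^T$ are transverse to $\hat k$ and $h^T$ is traceless. Decompose $\delta\Pi$ in the same way. The matrix $\mathbf U(\tau,\hat k)$ commutes with rotations about $\hat k$. So scalar, vector and tensor modes decouple exactly, for every direction and wavelength.

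## 6 Scalar and Vector Mode Perturbations

We first omit the scalar field. Let a prime denote the derivative in conformal time $\eta$, and put $\mathcal H=P_0'/2P_0$. Write the perturbed shift as $\delta N_I=\sqrt{P_0}\,(i\hat k_IB+S_I)$, with $S$ transverse. For BK dust $N_I=\mathcal C_I/|\mathfrak h|$, and for Gaussian dust $B=S=0$.

Apply Theorem 3 to the continuum equations of [6], in the form given in [2]. At finite $\mu$ we obtain

$$\psi''+2\mathcal H\psi'=0,\qquad \mathcal E''+2\mathcal H\mathcal E'-\mathcal HB-\psi=0,\qquad B'+\mathcal HB=0,$$
$$\mathcal F_I''+2\mathcal H\mathcal F_I'-\mathcal HS_I=0,\qquad S_I'+\mathcal HS_I=0.\tag{6.1}$$

The wave vector does not occur in these equations. For equal initial values of these variables, the lattice and continuum solutions are therefore identical.

In particular, the Bardeen potential $\Psi=\psi+\mathcal H(B-\mathcal E')$ satisfies

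$$\Psi''+3\mathcal H\Psi'+(2\mathcal H'+\mathcal H^2)\Psi=0 .$$

For $\Lambda=0$ we have $\mathcal H=2/\eta$ and $\Psi=c_1+c_2\eta^{-5}$. The power spectrum $|\Psi|^2$ has no lattice correction at any wavelength. The ultra-long wavelength correction found in [2] is thus not a necessary consequence of the discreteness of the LQG phase space.

With an inflaton the scalar equations depend on $|\hat k|$. Let $P(\tau,|k|)$ be a continuum power spectrum of mode amplitudes, defined by an isotropic rule for the initial data. Applying the same rule at $\hat k$, Theorem 3 gives the lattice spectrum at all times:

$$P_\mu(\tau,k)=P(\tau,|\hat k|).\tag{6.2}$$

If the logarithmic slope of $P$ is bounded, then by (5.5) the relative correction is $O(\mu^2k^2)$. It vanishes at long wavelengths.

## 7 Tensor Mode Perturbations

### 7.1 Graviton Dispersion Relation

With or without the inflaton, Theorem 3 gives

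$$h^{T\prime\prime}_{IJ}+2\mathcal H\,h^{T\prime}_{IJ}+\omega(k)^2h^T_{IJ}=0,\qquad \omega(k)^2=\frac4{\mu^2}\sum_I\sin^2\frac{\mu k_I}{2}.\tag{7.1}$$

Unlike (1.1), this holds for all directions of $k$ and requires no late-time limit. The two polarizations have the same frequency, and $\omega^2>0$ for every $k\neq0$.

The correction to $\omega^2=k^2$ can be pushed to any order. Let $\arcsin x=\sum_lc_lx^{2l+1}$, so that every $c_l$ is positive. In (4.3), replace $\nabla_I$ by

$$\nabla_I\sum_{l<n}c_l\big(-\mu^2\nabla_I^2/4\big)^l\qquad(\text{no sum on }I).$$

The range stays finite, and (4.2) still holds. The proof of Theorem 3 applies with

$$\hat k_I=\frac2\mu\sum_{l<n}c_l\sin^{2l+1}\frac{\mu k_I}{2}=k_I\Big[1+O\big((\mu k_I)^{2n}\big)\Big].$$

Since the $c_l$ are positive, $\hat k$ still vanishes only at $k=0$.

### 7.2 Tensor Mode Power Spectrum

The tensor spectrum is given by (6.2). We can also bound the evolution uniformly in $k$ and $\mu$. For one polarization $h$ obeying (7.1), put $\|h\|^2=|h'|^2+\omega^2|h|^2$. In an expanding universe,

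$$(\|h\|^2)'=-4\mathcal H|h'|^2\leq0 .$$

So no lattice mode is unstable.

Let $h_c$ be the continuum solution with the same data at $\eta_i$, and put $I_0^2=(|h'|^2+|k|^2|h|^2)(\eta_i)$. The same energy identity gives $|h_c|\leq I_0/|k|$. The difference $h-h_c$ solves (7.1) with source $(|k|^2-\omega^2)h_c$. Using (5.5), we obtain

$$\|h-h_c\|(\eta)\leq\frac{\mu^2|k|^3}{12}\,(\eta-\eta_i)\,I_0 .$$

### 7.3 Graviton Doubling for Symmetric Hamiltonians

Let $T$ be the group of 12 rotations about a vertex generated by the cyclic permutation of the axes and the half-turns about the coordinate axes. It is a subgroup of the rotation group of the cube. The Hamiltonian used in [2] is invariant under $T$, since it sums over all octants at a vertex with orientation signs.

We take an even number of sites in each direction and omit the scalar field. Put $k_*=(\pi,\pi,\pi)/\mu$.

**Theorem 4.** *Let $H$ be any gauge-invariant Hamiltonian on the lattice phase space that is invariant under translations and under $T$. Suppose it has an isotropic solution of the form (5.1), with any holonomy angle, and is smooth near that solution.*

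*(a) The 12-dimensional space of physical perturbations at $k_*$ is $\mathbb R^3\otimes\mathbb R^4$, with $T$ acting by rotations on the first factor. The linearized evolution has the form $1_3\otimes u$. In particular, there is no $T$-invariant four-dimensional sector, which two graviton polarizations would require.*

*(b) Suppose in addition that the solution is static and $H$ has finite range. Let $M(k)$ be the $12\times12$ generator of the linearized evolution. Then $M(k_*)$ has $0$, $6$ or $12$ nonzero eigenvalues, counted with multiplicity. If $M(k)$ has at most four nonzero eigenvalues along a sequence $k\to k_*$, then all its eigenvalues tend to zero along that sequence.*

In flat space the continuum generator has exactly four nonzero eigenvalues, namely $\pm i|k|$ twice. So (b) leaves two options for a symmetric Hamiltonian. Either the graviton has a gapless doubler at $k_*$, or additional modes oscillate or grow near $k_*$.

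*Proof.* Combine each lattice rotation with the constant gauge rotation that restores the background. This gives an action of $T$ on the edge perturbations $(\delta X,\omega)$. The sector $k_*$ consists of the perturbations that change sign under each unit translation, and $T$ preserves it.

We claim that a perturbation in this sector vanishes if it is invariant under all three half-turns. The half-turn about axis $I$ fixes the edge from $0$ to $\mu\hat I$. Invariance forces $\delta X$ and $\omega$ on that edge to be parallel to $\hat e_I$. On this edge and its translates, the perturbation therefore only changes the flux length and the rotation angle.

A half-turn about another axis maps this edge to the reverse of the edge from $-\mu\hat I$ to $0$. Reversing the edge flips the signs of the flux and of the angle, and the gauge rotation flips them back. So invariance requires equal perturbations on the two edges. The wave vector $k_*$ requires opposite ones. Both vanish, which proves the claim.

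The group $T\cong A_4$ has four complex irreducible representations. Three are one-dimensional and are trivial on the half-turns. The fourth is the vector representation, which is real. By the claim, only the vector representation occurs at $k_*$.

The same is then true of the physical perturbations, which form a subquotient. They have dimension 12, because the gauge action is infinitesimally free. The evolution commutes with $T$, so Schur's lemma gives (a).

For (b), part (a) shows that the number of nonzero eigenvalues of $M(k_*)$ is divisible by 3. It is also even, because $M(k_*)$ is a real Hamiltonian matrix.

The gauge action and the linearized closure condition have rank 3 for every $k$. Together with finite range, this makes the characteristic polynomial of $M(k)$ continuous in $k$. If zero is a root of multiplicity at least 8 along the sequence, the same holds at $k_*$. Then $M(k_*)$ has at most four nonzero eigenvalues, and hence none. Continuity of the roots completes the proof. ∎

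The Hamiltonian (4.3) is invariant under the cyclic permutation. This permutation and any one coordinate half-turn generate $T$. So no Hamiltonian with the spectrum of (4.3) can keep the cyclic symmetry and also have such a half-turn as a symmetry. The dispersion relation (7.1) is nevertheless fully cubic.

## 8 Conclusion and Outlook

We have shown that the fixed-lattice phase space of LQG admits a local Hamiltonian with the correct nonlinear continuum limit whose cosmological perturbation theory is exactly the continuum one, evaluated at $\hat k$. The mode mixing, the ultra-long wavelength corrections and the unstable gravitons found in [2] all depend on the choice of regularization. On the other hand, no regularization with full cubic symmetry reproduces the continuum mode content throughout the Brillouin zone.

Three questions remain open.

1. The coordinates of Section 3 cover holonomy angles below $\pi$, and the Hamiltonian contains no bounce. Joining it to a high-curvature completion such as those of [8, 9] needs further input.

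2. Exactness is proved for homogeneous backgrounds and their linear perturbations. Interactions carry $O(\mu)$ errors and retain only the threefold rotation symmetry. We have not proved convergence of nonlinear solutions.

3. We have not computed corrections in $\hbar$. They need not preserve the property (5.4) on which Theorem 3 rests.

## Appendix A: Proof of Theorem 2

The statement for $q$ follows from (3.4), since $Y_I=X_I+O(\mu^3)$. For $\Pi$, we compute $\varepsilon_a=\xi_a-\vartheta_a(j)$ to first order in $\mu$. Angles are unchanged when all fluxes are rescaled, so in Steps 1 and 2 we divide the fluxes and the $j_a$ by $\mu^2$.

**Step 1: the data as a tangent vector.** Fix $v$, and label nearby vertices by $v+\mu w$ with $w\in\mathbb Z^3$. Up to $O(\mu^2)$, the data are the constant flat configuration $E=E(v)$ displaced by $\mu u$. The tangent vector $u$ is given by

$$u(X_I(w))=w^M\partial_ME^I,\qquad \omega_I(u)=A_I,$$
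$$u(Y_I(w))=w^M\partial_ME^I-\partial_IE^I-A_I\times E^I,$$

with no sum on $I$.

The linearized closure condition for $u$ is $D_ME^M=0$. The map $A\mapsto\sum_IA_I\times E^I$ is onto $\mathbb R^3$. So an $O(\mu)$ change of $A(v)$ makes this condition exact, and changes $\varepsilon_a$ only by $O(\mu^2)$. By (3.5), $\varepsilon_a=\mu\,u(\varepsilon_a)+O(\mu^2)$.

Let $u'$ be the tangent vector to the constant flat configurations given by an arbitrary variation $\delta E$. It satisfies $\omega(u')=0$ and, by (3.5), $u'(\varepsilon_a)=0$. Write $\delta j_a=u'(j_a)$.

**Step 2: the first-order angles.** The Schläfli identity gives $\sum_adj_a\wedge d\vartheta_a=0$. Hence

$$\sum_a\delta j_a\;u(\varepsilon_a)=\sum_a(dj_a\wedge d\xi_a)(u',u).$$

We evaluate the right-hand side using the exterior derivative of (3.2). Since $\omega(u')=0$, the term $d(X_I\cdot\omega_I)$ contributes $\delta E^I\cdot A_I$.

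The form $b_I(w)$ depends only on the pair $(X_L(w),Y_I(w))$. The vector $u'$ is the same on this pair at $w=\hat I$ and at $w=0$. The values of $u$ at these two points differ by $(\partial_IE^L,\partial_IE^I)$.

On the space of triads, define the one-form $\mathfrak b_I=E^I\cdot(n_J\times dn_J)$, where $n_J$ is the unit vector along $E^L\times E^I$. We conclude that

$$\sum_a\delta j_a\,\varepsilon_a=\mu\sum_I\Big[\delta E^I\cdot A_I+d\mathfrak b_I(\delta E,\partial_IE)\Big]+O(\mu^2).\tag{A.1}$$

**Step 3: the part at $K=0$ is a gradient.** Define

$$W[E]=\int\sum_I\Big[E^I\cdot\Gamma_I+\mathfrak b_I(\partial_IE)\Big].$$

On a closed manifold, $\delta\int E^I\cdot\Gamma_I=\int\Gamma_I\cdot\delta E^I$. This is the standard identity that makes the Ashtekar–Barbero transformation canonical [1]. Integration by parts gives

$$\delta\int\mathfrak b_I(\partial_IE)=\int d\mathfrak b_I(\delta E,\partial_IE).$$

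Insert $A=\Gamma+\beta K$ in (A.1) and restore the factor $\mu^2$ in $j_a$. Then

$$\sum_a\delta j_a\,\varepsilon_a=\mu^3\Big[\beta K_M\cdot\delta E^M+\frac{\delta W}{\delta E^M}\cdot\delta E^M\Big]+O(\mu^4).\tag{A.2}$$

**Step 4: evaluation of $W$.** Let $e_I$ be the cotriad. Then $E^I=e_J\times e_L$ and $n_J=e_J/\sqrt{q_{JJ}}$. Also

$$\partial_Ie_J+\Gamma_I\times e_J=\Gamma^M_{IJ}e_M,$$

where $\Gamma^M_{IJ}$ are the Christoffel symbols. Since $E^I\cdot n_J=0$, we have $E^I\cdot\Gamma_I=E^I\cdot\big(n_J\times(\Gamma_I\times n_J)\big)$. The $I$-th term of the integrand of $W$ is therefore

$$\frac{(e_J\times e_L)\cdot(e_J\times\Gamma^M_{IJ}e_M)}{q_{JJ}}=q_{LM}\Gamma^M_{IJ}-\frac{q_{JL}}{q_{JJ}}\,q_{JM}\Gamma^M_{IJ}.$$

The cyclic sum of the first term is $\frac12\sum_{\rm cyc}\partial_Iq_{JL}$, which is a total derivative. In the second term, $q_{JM}\Gamma^M_{IJ}=\frac12\partial_Iq_{JJ}$. Thus

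$$W=-\frac12\int\sum_{\rm cyc}q_{JL}\,\partial_I\ln q_{JJ}.$$

**Step 5: conclusion.** The function $F_1$ in (3.6) is the forward-difference discretization of $W$. Differentiating it gives

$$\sum_a\delta j_a\,\frac{\partial F_1}{\partial j_a(v)}=\mu^3\,\frac{\delta W}{\delta E^M}\cdot\delta E^M+O(\mu^4).$$

Subtract this from (A.2) and use (3.7). The result is

$$\Pi^{MM'}(v)\,\delta q_{MM'}=-\frac2\kappa K_M\cdot\delta E^M+O(\mu)$$

for every $\delta E$, which is (2.1).

Each lattice quantity above is the restriction to vertices of a smooth function of the base point. Each error term is a Taylor remainder, or is linear in $D_ME^M$. By hypothesis, these errors obey the same bounds after any fixed number of spatial derivatives. This proves the statement about difference quotients. ∎

**A direct check.** Take $K=0$ and $q_{IJ}=\delta_{IJ}$, except for $q_{23}=s(\sigma^1)$. Work at a point where $s=0$, and write $s_1=\partial_1s$. In the symmetric gauge, $\Gamma_1=0$, $\Gamma_2=-\frac12s_1\hat e_2$ and $\Gamma_3=\frac12s_1\hat e_3$. Definition (3.1) gives, to first order,

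$$\varepsilon_1=-\varepsilon_2=\varepsilon_3=\tfrac12\mu s_1,\qquad \varepsilon_{L+3}=0 .$$

Since $\delta j_I=\frac12\mu^2(\delta q_{JJ}+\delta q_{LL})$, we find $\sum_a\delta j_a\varepsilon_a=\frac12\mu^3s_1\,\delta q_{22}$. This agrees with (A.2), because $\delta W/\delta q_{22}=s_1/2$ at that point and the other components of the gradient vanish.
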